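# Relative to any set outside a jump ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenberg, Montalbán, and Slaman asked which countable ideals of Turing degrees are complements of degree spectra. We answer their question for the jump ideals of hyperarithmetic sets which satisfy a domination condition: such an ideal is the complement of a degree spectrum if and only if it is $\Pi^1_1$. It follows that the jump ideals which are complements of spectra contain a copy of the inclusion order on the $\Pi^1_1$ subsets of $\mathbb N$. It also follows that every hyperarithmetic degree above $\mathbf 0^{(\omega)}$ is the $\omega$-jump of a set $A$ of minimal arithmetic degree such that the sets not arithmetic in $A$ form a degree spectrum. The domination condition cannot be dropped. The proofs use Harrison-Trainor's unfriendly jump inversions.

## 1 Introduction

The *degree spectrum* of a countable structure is the class of sets which compute a copy of it. A basic problem of computable structure theory is to find out which classes arise in this way. The problem is open even for classes which leave out only countably many sets.

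Call an ideal of Turing degrees *spectral* if its complement is a degree spectrum. Greenberg, Montalbán, and Slaman [GMS] asked which countable ideals are spectral. This paper is about *jump ideals*, the nonempty classes of sets closed under join, Turing jump, and Turing reducibility. As far as we know, all jump ideals previously known to be spectral are initial segments of the hyperarithmetic hierarchy. We find a large family of jump ideals in which definability is the only obstruction to being spectral.

We do not classify all spectral ideals. Our characterization is exact within this family, and we show that it fails outside it.

The rest of the introduction reviews earlier work and states the results. Section 2 puts unfriendly jump inversions in the form we need, and Section 3 contains the main construction. Section 4 proves the applications, and Section 5 gives the counterexample.

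### 1.1 Ideals and degree spectra

Slaman [Sl] and Wehner [W] proved that the ideal of computable sets is spectral. Kalimullin [K1, K2] extended this to the ideal below any low or c.e. degree. On the other hand, Andrews, Cai, Kalimullin, Lempp, Miller, and Montalbán [ACKLMM] showed that the ideal below $\mathbf 0^{(n)}$ is not spectral for $n\geq 2$.

Among jump ideals, the hyperarithmetic sets were shown to be spectral in [GMS]. Harrison-Trainor [HT] did the same for the arithmetic sets, introducing unfriendly jump inversions for the purpose. Andrews, Gonzalez, and Zhu [AGZ] have extended these inversions to the transfinite.

The arguments of [GMS] and [HT] repeat Wehner's diagonalization relative to iterated jumps of $\mathbf 0$. They succeed because each member of the ideal lies below an iterated jump which is itself in the ideal. For other jump ideals we need a different kind of diagonalization.

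### 1.2 Domination and unfriendly jump inversions

A set $W$ is *$Z$-dominated* if $Z\leq_T W$ and every total $W$-computable function is bounded pointwise by a total $Z$-computable function. For $n\geq1$, put
$$X^{[2n]}=(X\oplus \mathbf 0^{(n)})^{(n)},\qquad X^{[2n+1]}=(X^{[2n]})'.$$
Thus $\mathbf 0^{(m)}\leq_T X^{[m]}$, and $X^{[m]}$ is arithmetic in $X$.

**Definition 1.1.** A set $X$ is *eventually dominated* if $X^{[m]}$ is $\mathbf 0^{(m)}$-dominated for some $m\geq2$. An ideal is eventually dominated if all of its members are.

Suppose that $A^{(m)}$ is $\mathbf 0^{(m)}$-dominated for infinitely many $m$. Then every set arithmetic in $A$ is eventually dominated, because $X\leq_T A^{(k)}$ implies $X^{[m]}\leq_T A^{(m)}$ for $m\geq 2k$. We will construct a perfect set of such $A$.

A *presentation functional* is a Turing functional $\Phi$ such that $\Phi^Y$ is a binary relation on $\mathbb N$ for every oracle $Y$. For a fixed structure $\mathcal H$, the class $\{Y:\Phi^Y\cong\mathcal H\}$ need not resemble a degree spectrum, since the procedure for building $\mathcal H$ is prescribed. Our main construction forces an eventually dominated oracle to follow the prescribed procedure.

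**Theorem 1.2.** *Let $\Phi$ be a presentation functional and $\mathcal H$ a countably infinite structure with one binary relation. There is a countable structure $\mathcal M$ such that:*

1. *if $\Phi^Y\cong\mathcal H$, then $Y$ computes a copy of $\mathcal M$, uniformly;*
2. *if an eventually dominated set $X$ computes a copy of $\mathcal M$, then $\Phi^Y\cong\mathcal H$ for some $Y$ arithmetic in $X$.*

The construction is a race, which we win by waiting longer than our opponent can. For this, our oracle must bound the functions that the opponent computes. An ordinary jump inversion adds the same number of jumps on both sides, so an opponent who starts ahead stays ahead. The key idea of [HT] is that an unfriendly inversion removes any fixed head start. It gives us $\mathbf 0^{(m)}$, while an opponent $X$ decodes the structure using only $X^{[m]}$.

### 1.3 Applications

**Theorem 1.3.** *Let $I$ be an eventually dominated jump ideal.*

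1. *If every member of $I$ is hyperarithmetic, then $I$ is spectral if and only if $I$ is $\Pi^1_1$.*
2. *If $I$ is $\Delta^1_1$, then $I$ is spectral.*

All pointclasses are lightface. Taking $I$ to be the arithmetic sets recovers the theorem of [HT]. The next result shows how many other ideals are covered. Write $I_S$ for the jump ideal generated by a class $S$.

**Theorem 1.4.** *There is a $\mathbf 0^{(\omega)}$-computable perfect tree $T$ with the following properties.*

1. *If $S$ is any class of hyperarithmetic paths through $T$, then $I_S\cap[T]=S$, and $I_S$ is spectral if and only if $S$ is $\Pi^1_1$.*
2. *For each hyperarithmetic $Z\geq_T\mathbf 0^{(\omega)}$ there is a path $A$ of minimal arithmetic degree such that $A^{(\omega)}\equiv_T Z$ and the sets not arithmetic in $A$ form a degree spectrum.*
3. *The uncountable jump ideal $I_{[T]}$ is spectral.*

Apply (1) to the subsets of a $\mathbf 0^{(\omega)}$-computable sequence of distinct paths. This embeds the $\Pi^1_1$ subsets of $\mathbb N$, ordered by inclusion, into the countable spectral jump ideals. Part (2) gives degree spectra which leave out exactly two arithmetic degrees.

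Finally, domination cannot be replaced by the weaker assumption that $\mathbf 0^{(\omega)}\notin I$.

**Theorem 1.5.** *There is a countable $\Delta^1_1$ jump ideal $I$ with $\mathbf 0^{(\omega)}\notin I$ such that no countable jump ideal containing $I$ and avoiding $\mathbf 0^{(\omega)}$ is spectral.*

## 2 Unfriendly jump inversions with an oracle

All languages are computable and relational. A set $W$ *enumerates* a structure if the structure has a copy on $\mathbb N$ whose relations are uniformly c.e. in $W$. We use the following result.

**Theorem 2.1** (Harrison-Trainor [HT, Theorem 1.5]). *Let $n\geq1$ and let $S$ be $\Sigma^0_{2n+1}$-complete. Uniformly in $n$, there are computable structures $\mathcal A,\mathcal B$ and a uniformly computable sequence $(\mathcal C_i)$ with $\mathcal C_i\cong\mathcal A$ for $i\in S$ and $\mathcal C_i\cong\mathcal B$ for $i\notin S$. Moreover, some $\mathbf 0^{(n)}$-computable $\Sigma_{n+1}$ sentence $\varphi$ holds in $\mathcal A$ and fails in $\mathcal B$.*

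The even case of the next lemma is the coding from [HT, Section 5], applied to an arbitrary structure.

**Lemma 2.2.** *For each $m\geq2$ and each countably infinite structure $\mathcal N$, there is a structure $\operatorname{Inv}_m(\mathcal N)$ such that:*

1. *from an index for an enumeration of $\mathcal N$ by $Y\oplus\mathbf 0^{(m)}$ we obtain a $Y$-computable copy of $\operatorname{Inv}_m(\mathcal N)$, uniformly in $Y$, $m$, and the index;*
2. *if $X$ computes a copy of $\operatorname{Inv}_m(\mathcal N)$, then $X^{[m]}$ enumerates $\mathcal N$.*

*Proof.* First let $m=2n$. Keep the domain of $\mathcal N$, marked by a predicate, and remove its relations. To each atomic statement $R(\bar a)$ attach infinitely many new points, called *sites*. Each site carries a left structure and a right structure. These are $(\mathcal A,\mathcal B)$ if the site is *on*, and $(\mathcal B,\mathcal A)$ otherwise. Exactly one site is on if $\mathcal N\models R(\bar a)$, and none is on otherwise. This determines $\operatorname{Inv}_m(\mathcal N)$ up to isomorphism.

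For (1), assume that the first $t$ stages of the enumeration use only $Y\restriction t$ from $Y$. Given this string, $\mathbf 0^{(2n)}$ decides whether $R(\bar a)$ is first enumerated at stage $t$. So $Y$ computes numbers $i,j$ such that $i\in S$ exactly when this happens and $j\in S$ exactly when it does not. Put $(\mathcal C_i,\mathcal C_j)$ at the $t$th site of $R(\bar a)$.

For (2), $R(\bar a)$ holds if and only if the left structure of one of its sites satisfies $\varphi$. In an $X$-computable copy this is uniformly $\Sigma^0_{n+1}(X\oplus\mathbf 0^{(n)})$, and hence c.e. in $X^{[2n]}$.

For $m=2n+1$ we add one ordinary inversion. Form $\mathcal N^\circ$ from the domain of $\mathcal N$ by attaching infinitely many marked points to every statement $R(\bar a)$, and also infinitely many unmarked points if the statement is true.

If $U$ enumerates $\mathcal N^\circ$, then $U'$ enumerates $\mathcal N$. Conversely, suppose that the relations of $\mathcal N$ are uniformly $\Sigma^0_2(U)$. Start with infinitely many marked points for each statement. Add infinitely many points for each possible $\Sigma^0_2$ witness, and mark them when that witness is refuted. This enumerates $\mathcal N^\circ$ from $U$, uniformly.

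Now take $\operatorname{Inv}_{2n+1}(\mathcal N)=\operatorname{Inv}_{2n}(\mathcal N^\circ)$, and use that $(Y\oplus\mathbf 0^{(2n)})'$ uniformly computes $Y\oplus\mathbf 0^{(2n+1)}$. ∎

## 3 Controlling the dominated copies

Fix $\Phi$ and $\mathcal H$ as in Theorem 1.2. Most of this section is devoted to the following lemma.

**Lemma 3.1.** *For each set $Z$ there is a structure $\mathcal N_Z$ such that:*

1. *if $\Phi^Y\cong\mathcal H$, then $Y\oplus Z$ enumerates $\mathcal N_Z$, uniformly in $Y$ and $Z$;*
2. *if a $Z$-dominated set $W$ enumerates $\mathcal N_Z$, then $\Phi^Y\cong\mathcal H$ for some $Y\leq_T W$.*

We give elements temporary labels, and later erase each label by putting it on everything. This is a form of the technique of pushing on isomorphisms, as in [DKLLMT]. Failed guesses are absorbed by a killing label, as in [HT]. The use of computable time bounds against a dominated oracle is in the spirit of Csima and Kalimullin [CK].

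### 3.1 The approximating structures

By compactness there is a strictly increasing computable function $u$ such that $Y\restriction u(s)$ determines $\Phi^Y$ on $\{0,\ldots,s\}$. For a binary string $\rho$ of length $u(s)$, let $\mathcal P_\rho$ be the resulting finite structure.

Our language has a unary symbol $K$ and binary symbols $R$ and $\#$. For each $t$ it also has the *symbols of level $t$*. These are a binary symbol $E_t$ and unary labels $\ell_{\tau,x}$ for $|\tau|=u(t)$ and $x\leq t$. Let $L_s$ be the finite language consisting of $K,R,\#$ and the symbols of level at most $s$.

The structure $\mathcal F_s$ has infinitely many *dead* elements. It has finitely many *live* elements $(\rho,x)$, where $|\rho|=u(s)$ and $x\leq s$. The live elements with first coordinate $\rho$ form the *track* $\rho$. The relations are as follows.

- $K$ holds exactly of the dead elements.
- $R$ and $\#$ hold of every pair containing a dead element.
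- Between live elements, $\#$ holds exactly when the tracks differ. The relation $R$ copies $\mathcal P_\rho$ on track $\rho$ and fails between different tracks.
- Symbols of level less than $s-1$ hold of everything. Symbols of level greater than $s$ hold of nothing.
- For $t\in\{s-1,s\}$, a label $\ell_{\tau,x}$ of level $t$ holds exactly of the dead elements and the elements $(\rho,x)$ with $\tau\subseteq\rho$. The relation $E_t$ holds exactly of pairs of dead elements and pairs from the same track.

These structures are uniformly computable and do not depend on any oracle.

Let $\mathcal F_\infty$ consist of a live copy of $\mathcal H$, with relation $R$, and infinitely many dead elements. The first two clauses above still apply. No live pair satisfies $\#$, and all symbols of all levels hold of everything.

For each $Y$, define an injection $h^Y_s\colon\mathcal F_s\to\mathcal F_{s+1}$. It sends
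$$(Y\restriction u(s),x)\longmapsto(Y\restriction u(s+1),x),$$
and it maps all other elements bijectively onto the dead elements. We can choose these maps uniformly computably in $Y$.

Each $h^Y_s$ preserves all positive atomic statements. For $K$, $R$, and $\#$, this is because one track is copied faithfully and everything else becomes dead. The same observation handles level $s$. Symbols of lower level hold of everything in $\mathcal F_{s+1}$, and symbols of higher level hold of nothing in $\mathcal F_s$.

In the direct limit of
$$\mathcal F_0\xrightarrow{h^Y_0}\mathcal F_1\xrightarrow{h^Y_1}\mathcal F_2\longrightarrow\cdots,$$
only the track along $Y$ stays live. So if $\Phi^Y\cong\mathcal H$, the limit is $\mathcal F_\infty$.

### 3.2 Construction and verification

*Proof of Lemma 3.1.* Let $(\varphi_i^Z)$ list the partial $Z$-computable functions. We use the convention that a computation which halts within $t$ steps has value less than $t$.

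*Construction.* Let $s_i$ be the least $s$ such that $\varphi_i^Z(s)$ diverges, with $s_i=\infty$ if $\varphi^Z_i$ is total. Let $\mathcal N_Z$ be the disjoint union of the structures $\mathcal F_{s_i}$, with a unary predicate for each component.

For (1), begin the $i$th component as $\mathcal F_0$. Once $\varphi_i^Z(0),\ldots,\varphi^Z_i(s)$ have all converged, pass from $\mathcal F_s$ to $\mathcal F_{s+1}$ along $h_s^Y$. This only adds elements and positive atomic statements. If $\Phi^Y\cong\mathcal H$, the result is $\mathcal F_{s_i}$.

For (2), fix an enumeration of $\mathcal N_Z$ by $W$. The components form a $W$-computable partition. So we have uniform enumerations by $W$ of structures $\mathcal O_i\cong\mathcal F_{s_i}$, each with domain $\mathbb N$. Write $\mathcal O_i[t]$ for what has been enumerated by stage $t$.

An *$s$-picture of $\mathcal O_i$ at stage $t$ of size $a$* is an $L_s$-embedding
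$$f\colon \mathcal O_i[t]\restriction\{0,\ldots,a-1\}\longrightarrow\mathcal F_s$$
whose range contains every live element. Embeddings preserve both relations and their negations. The dead elements are interchangeable, so $W$ can decide whether such a picture exists.

Let
$$D=\{(i,s):\varphi_i^Z(t)\text{ converges for all }t<s\}.$$
This set is infinite and c.e. in $Z$. Put $r(i,-1)=0$. For $(i,s)\in D$, let $r(i,s)$ be the least $t>r(i,s-1)$ such that one of the following holds:

- (a) $\varphi_i^Z(s)$ converges within $t$ steps;
- (b) there is an $s$-picture of $\mathcal O_i$ at stage $t$ of some size $a$ with $r(i,s-1)<a\leq t$.

Such a $t$ exists. Indeed, if (a) never holds, then $\mathcal O_i\cong\mathcal F_s$. An isomorphism, restricted to a long enough initial segment, is then a picture at all sufficiently late stages. So $r$ is a partial $W$-computable function on $D$.

**Claim 1.** *There is an $i$ such that $\varphi_i^Z$ is total and, for every $s$, (b) holds at $t=r(i,s)$.*

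*Proof.* Compose $r$ with a $Z$-computable bijection $\mathbb N\to D$ and apply domination. This gives a partial $Z$-computable function $d$ with domain $D$ such that $d\geq r$ on $D$. By the recursion theorem, choose $i$ with
$$\varphi_i^Z(s)\simeq d(i,s)\quad\text{for all }s.$$
We have $(i,0)\in D$. If $(i,s)\in D$, then $\varphi_i^Z(s)$ converges, so $(i,s+1)\in D$. Hence $\varphi_i^Z$ is total.

If (a) held at $t=r(i,s)$, we would have $d(i,s)=\varphi_i^Z(s)<r(i,s)$. So (b) holds. ∎

Fix this $i$ and write $\mathcal O=\mathcal O_i$. Then $\mathcal O\cong\mathcal F_\infty$. By Claim 1 there is a $W$-computable sequence $(f_s)$, where $f_s$ is an $s$-picture, whose stages and sizes are strictly increasing. An element $y$ is live in $\mathcal O$ if and only if $f_s(y)$ is live for all large $s$. In that case $f_s(y)$ is live whenever it is defined.

**Claim 2.** *Suppose that $f_s(y)=(\rho,x)$. Then $f_{s+1}(y)$ is either dead or of the form $(\rho',x)$ with $\rho\subseteq\rho'$. If $f_s(y')$ is also on track $\rho$, then $f_{s+1}(y)$ and $f_{s+1}(y')$ are both dead or are on the same track.*

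*Proof.* The statements $\ell_{\rho,x}(y)$ and $E_s(y,y')$ have been enumerated by the stage of $f_s$. They still hold at the stage of $f_{s+1}$. Now use the interpretation of the symbols of level $s$ in $\mathcal F_{s+1}$. ∎

Choose a live element $y_0$ of $\mathcal O$. By Claim 2, for all large $s$ we have $f_s(y_0)=(\rho_s,x_0)$, where the strings $\rho_s$ form an increasing chain. Their union $Y$ is computable in $W$.

**Claim 3.** *The live part of $\mathcal O$, with the relation $R$, is isomorphic to $\Phi^Y$.*

*Proof.* Let $y$ be live. Since $\#(y,y_0)$ fails in $\mathcal O$, Claim 2 gives a number $g(y)$ such that $f_s(y)=(\rho_s,g(y))$ for all large $s$. The map $g$ is injective because the $f_s$ are.

For live $y,y'$, the statement $R(y,y')$ holds in $\mathcal O$ if and only if it holds at the stage of $f_s$ for all large $s$. This is equivalent to $\Phi^Y\models R(g(y),g(y'))$.

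Finally, fix $x$ and choose $s\geq x$ with $f_s(y_0)$ defined. Some $y$ has $f_s(y)=(\rho_s,x)$, since the range of $f_s$ contains all live elements. By Claim 2 and induction, $y$ is on the track of $y_0$ in every later picture, with second coordinate $x$. So $y$ is live and $g(y)=x$. ∎

The live part of $\mathcal O$ is a copy of $\mathcal H$. Therefore $\Phi^Y\cong\mathcal H$, which proves the lemma. ∎

*Proof of Theorem 1.2.* Let $\mathcal M$ be the disjoint union of the structures
$$\operatorname{Inv}_m\bigl(\mathcal N_{\mathbf 0^{(m)}}\bigr),\qquad m\geq2,$$
with a predicate for each. Part (1) follows from the first parts of Lemmas 3.1 and 2.2, which are uniform.

For (2), suppose that $X$ computes a copy of $\mathcal M$ and that $X^{[m]}$ is $\mathbf 0^{(m)}$-dominated. By Lemma 2.2, $X^{[m]}$ enumerates $\mathcal N_{\mathbf 0^{(m)}}$. By Lemma 3.1, it computes a set $Y$ with $\Phi^Y\cong\mathcal H$. This $Y$ is arithmetic in $X$. ∎

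## 4 Applications

### 4.1 Definable jump ideals

Let $H$ be the Harrison order, of type $\omega_1^{CK}(1+\mathbb Q)$. It satisfies $H\cdot\omega\cong H$, and $\alpha+H\cong H$ for every computable ordinal $\alpha$. We use two standard facts.

- For each $\Pi^1_1$ set $Q\subseteq\mathbb N$ there are uniformly computable infinite linear orders $L_j$ such that $L_j$ is well-ordered for $j\in Q$ and $L_j\cong H$ for $j\notin Q$ [H, GK].
- For each $\Delta^1_1$ class $\mathcal C$ there are distinct computable ordinals $\beta,\gamma$ and a presentation functional $\Phi$ such that $\Phi^Y\cong\beta$ for $Y\in\mathcal C$ and $\Phi^Y\cong\gamma$ otherwise. This is the uniformly relativized pair-of-structures theorem [AK, Chapter 18].

The next lemma uses the Harrison order to hide whether an index is well-founded. Nonstandard ordinals play a similar role in [GMS].

**Lemma 4.1.** *Let $I$ be a $\Pi^1_1$ class of hyperarithmetic sets. There are a presentation functional $\Phi$ and a structure $\mathcal H$ such that $\Phi^Y\cong\mathcal H$ if and only if $Y\notin I$.*

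*Proof.* Write $B_e$ for the set with hyperarithmetic code $e$. Let $Q(e,x,b)$ say that $e$ is such a code, that $B_e\in I$, and that $B_e(x)=b$. This relation is $\Pi^1_1$ (see [Sa2]). Take the corresponding orders $L_{e,x,b}$.

Fix a computable sequence $(x_j)$ in which each number occurs infinitely often, and let
$$L_e^Y=\sum_{j\in\mathbb N}L_{e,x_j,Y(x_j)}.$$
If $Y\in I$ and $e$ codes $Y$, then $L_e^Y$ is well-ordered.

If $Y\notin I$, then for each $e$ there is an $x$ for which $Q(e,x,Y(x))$ fails. So infinitely many summands of $L^Y_e$ are copies of $H$, and the others are computable ordinals. Group the summands into finite blocks, each ending at the next copy of $H$. Each block is isomorphic to $H$, so $L_e^Y\cong H\cdot\omega\cong H$.

Let $\Phi^Y$ be the partial order consisting of the pairwise incomparable chains $L_e^Y$. Let $\mathcal H$ consist of countably many pairwise incomparable copies of $H$. ∎

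*Proof of Theorem 1.3.* Suppose that $I$ is $\Delta^1_1$, or is a $\Pi^1_1$ class of hyperarithmetic sets. By the second fact above or by Lemma 4.1, there are $\Phi$ and $\mathcal H$ with
$$\Phi^Y\cong\mathcal H\iff Y\notin I.$$
Let $\mathcal M$ be given by Theorem 1.2. Every set outside $I$ computes a copy of $\mathcal M$. If some $X\in I$ computed a copy, then some $Y\notin I$ would be arithmetic in $X$. This is impossible, since $I$ is a jump ideal. So $I$ is spectral.

Conversely, suppose that the complement of $I$ is the spectrum of $\mathcal M$. The set $\mathbf 0^{(\omega)}$ computes a function which is not bounded by any arithmetic function. It is therefore not eventually dominated, and so lies outside $I$. Hence $\mathcal M$ has a hyperarithmetic copy. Computing a structure isomorphic to this copy is a $\Sigma^1_1$ condition, so $I$ is $\Pi^1_1$. ∎

### 4.2 A perfect set of generators

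A *perfect tree* is a map $T\colon2^{<\omega}\to2^{<\omega}$ such that $T(\rho0)$ and $T(\rho1)$ are incompatible extensions of $T(\rho)$. We identify a finite tuple of sets with its join. The next lemma combines the usual arguments of Spector, Miller and Martin [MM], and Sacks [Sa1].

**Lemma 4.2.** *Let $T$ be a $Z$-computable perfect tree and let $k\in\mathbb N$. There is, uniformly, a $Z''$-computable perfect tree $T^*$ with $[T^*]\subseteq[T]$ which agrees with $T$ on strings of length less than $k$ and has the following properties. For each finite, possibly empty, tuple $\bar A$ of distinct paths through $T^*$:*

1. *$\bar A\oplus Z$ is $Z$-dominated;*
2. *$(\bar A\oplus Z)''\leq_T\bar A\oplus Z''$, uniformly;*
3. *$\bar A\oplus Z$ computes no other path through $T^*$.*

*Moreover, if $A\in[T^*]$ and $X\leq_T A\oplus Z$, then $X\leq_T Z$ or $A\leq_T X\oplus Z$.*

*Proof.* Let $(\Psi_e)$ list the Turing functionals with $Z$ as an additional oracle. At stage $s\geq k$ we have a $Z$-computable perfect tree $S_\rho$ for each $\rho\in2^s$. At stage $k$ we start with the full subtrees of $T$ above the nodes $T(\rho)$. At later stages we start with the two halves of each tree from the previous stage.

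For each $e\leq s$ and each tuple $\bar\rho$ of distinct strings of length $s$, shrink the trees as follows.

(a) Ask whether there are an $x$ and nodes on the trees indexed by $\bar\rho$ such that $\Psi_e(x)$ diverges on all tuples of paths through those nodes. If so, pass to the full subtrees above them. If not, thin the trees level by level so that every choice of one level-$x$ node from each makes $\Psi_e(x)$ converge. There are finitely many choices at each level, and we handle them in turn by extending nodes. The new trees are $Z$-computable, and $\Psi_e$ is total on their product.

(b) In the second case of (a), treat each $\tau\in2^s$ outside $\bar\rho$ as follows. Choose a number $x$ at which two paths of $S_\tau$ differ. Pass to full subtrees of the trees indexed by $\bar\rho$ which decide $\Psi_e(x)$. Then shrink $S_\tau$ so that its paths disagree with that value.

(c) For each tree, pass to a full subtree with no $e$-splittings if there is one. Otherwise pass to an $e$-splitting subtree.

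All of these questions are decided by $Z''$. Let $T^*(\rho)$ be the first splitting node of $S_\rho$ at the end of stage $|\rho|$.

Given $\bar A$ and $e$, choose a stage $s\geq e$ at which the members of $\bar A$ lie on different trees. Then $\Psi_e^{\bar A}$ is total exactly when the second case of (a) occurred for the corresponding tuple. So $\bar A\oplus Z''$ decides totality relative to $\bar A\oplus Z$, which gives (2). In the total case, compactness gives a $Z$-computable bound, proving (1). Step (b) gives (3). Step (c) and Spector's computation lemma give the last assertion. ∎

*Proof of Theorem 1.4.* Let $T_0$ be the identity tree. Obtain $T_{k+1}$ from $T_k$ by Lemma 4.2, with $Z=\mathbf 0^{(2k)}$ and parameter $k$. The pointwise limit $T$ is a $\mathbf 0^{(\omega)}$-computable perfect tree, and $[T]\subseteq[T_k]$ for all $k$.

Let $\bar A$ be a tuple of distinct paths through $T$. By induction,
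$$\bar A^{(2k)}\equiv_T\bar A\oplus\mathbf 0^{(2k)}\tag{$*$}$$
uniformly in $k$, and this set is $\mathbf 0^{(2k)}$-dominated. So $I_{[T]}$ is eventually dominated. By $(*)$ and the lemma, no other path is arithmetic in $\bar A$, and each path has minimal arithmetic degree. In particular, $I_S\cap[T]=S$ for every $S\subseteq[T]$.

For (1), note first that $[T]$ is $\Delta^1_1$. So if $I_S$ is $\Pi^1_1$, then so is $S$. Conversely, $X\in I_S$ if and only if $X$ is arithmetic in some hyperarithmetic finite tuple from $S$. By Kleene's theorem, $\Pi^1_1$ is closed under existential quantification over hyperarithmetic sets [Sa2]. So if $S$ is $\Pi^1_1$, then so is $I_S$. Now apply Theorem 1.3(1).

For (2), let $A=\bigcup_sT(Z\restriction s)$. By $(*)$,
$$A^{(\omega)}\equiv_T A\oplus\mathbf 0^{(\omega)}\equiv_T Z.$$
Apply (1) to the $\Delta^1_1$ class $\{A\}$.

For (3), consider each step, in the construction of some $T_{k+1}$, at which a functional was made total on a product of trees. Restrict that product to paths through $T$ and take its image under the functional. By compactness, these images are uniformly $\Pi^0_1(\mathbf 0^{(\omega)})$ classes. By $(*)$, a set lies in $I_{[T]}$ exactly when it lies in one of them. So $I_{[T]}$ is $\Delta^1_1$, and Theorem 1.3(2) applies. ∎

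## 5 A jump ideal which is not spectral

We build an ideal which already contains a copy of every structure that could witness that it is spectral.

*Proof of Theorem 1.5.* Every degree spectrum is the spectrum of a graph, so we only consider graphs. Write $\equiv_n$ for $n$-back-and-forth equivalence, which is an arithmetic relation between presentations. Call a structure *approximable* if for every $n$ it is $\equiv_n$ to an arithmetic structure.

**Claim.** *A graph $\mathcal M$ with co-countable degree spectrum is approximable.*

*Proof.* By the Baire category theorem there are a functional $\Psi$ and a string $\sigma$ such that $\Psi^G\cong\mathcal M$ for comeager many $G\supseteq\sigma$. Fix $n$. Consider the class of $G\supseteq\sigma$ such that $\Psi^G$ is a graph and $\Psi^G\equiv_n\Psi^{G'}$ for comeager many $G'\supseteq\sigma$. This class is comeager above $\sigma$, and it is arithmetic by the definability of Cohen forcing. So it contains an arithmetic $G$, and then $\Psi^G\equiv_n\mathcal M$. ∎

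The indices of approximable $\mathbf 0^{(\omega)}$-computable graphs on $\mathbb N$ form a hyperarithmetic set. List these graphs as $\mathcal M_0,\mathcal M_1,\ldots$. Let $\mathcal K_k$ be the disjoint union of $\mathcal M_0,\ldots,\mathcal M_k$, with predicates for the parts.

Finite disjoint unions preserve $\equiv_n$, so $\mathcal K_k$ is approximable. For each $n$, the computable $\Sigma_n$-type of any tuple in $\mathcal K_k$ is therefore realized in an arithmetic structure. Hence that type is arithmetic.

Force with finite partial enumerations of the $\mathcal M_i$ to obtain mutually generic copies $\mathcal B_i$. We only need to decide the arithmetic statements about finite joins of these copies. The relevant dense sets are uniformly hyperarithmetic, so the sequence $(\mathcal B_i)$ can be chosen hyperarithmetic.

We use the forcing analysis of Ash, Knight, Manasse, and Slaman [AKMS] and Chisholm [Ch]. If a set fixed in advance is $\Sigma^0_n$ in a sufficiently generic copy of a structure, then it is enumeration reducible to the computable $\Sigma_n$-type of a tuple of that structure. For the set $\mathbf 0^{(\omega)}$, the dense sets required are again uniformly hyperarithmetic, and we meet them too. Since the types in $\mathcal K_k$ are arithmetic, $\mathbf 0^{(\omega)}$ is not arithmetic in $\mathcal B_0\oplus\cdots\oplus\mathcal B_k$ for any $k$.

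Let $I$ be the jump ideal generated by the $\mathcal B_i$. It has a hyperarithmetic listing, so it is $\Delta^1_1$, and it avoids $\mathbf 0^{(\omega)}$.

Suppose that $J\supseteq I$ is a countable jump ideal avoiding $\mathbf 0^{(\omega)}$, and that its complement is the spectrum of a graph $\mathcal M$. Then $\mathcal M$ has a $\mathbf 0^{(\omega)}$-computable copy, and it is approximable by the claim. So $\mathcal M\cong\mathcal M_i$ for some $i$. But $\mathcal B_i\in J$ is then a copy of $\mathcal M$, a contradiction. ∎
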